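\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathbb S}
\newcommand{\II}{\mathbb I}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\Cq}{C^\infty_{\mathfrak q}}
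\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title[Optimal regularity for comparison on Wasserstein space]{Comparison of viscosity solutions for second-order PDEs on the Wasserstein space under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar, Ekren and Zhang proved comparison for a class of second-order parabolic equations on the Wasserstein space when one semisolution is Lipschitz in a Fourier--Wasserstein metric of order $d+7$. We determine how much regularity is needed for degenerate, nonconvex Hamiltonians. Under the Crandall--Ishii--Lions structure condition, Lipschitz continuity in a Zolotarev metric of any order $s>1$ suffices, whereas $W_1$-Lipschitz solutions need not be unique. For $s=2$ no structure condition is needed in the centered part of the measure, and this is false for $s<2$. We also give a condition for comparison of merely semicontinuous semisolutions, which is necessary and sufficient for Hamiltonians of the form $\int F(D_\mu u,D_{x\mu}u)\,d\mu$. The proofs rest on a version of Ishii's lemma in which $D_{x\mu}$ satisfies the matrix inequality along a coupling.
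\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the comparison principle for viscosity solutions of
\begin{equation}\label{eq:intro}
-\pa_t u(t,\mu)=h\big(t,\mu,D_\mu u(t,\mu)(\cdot),D_{x\mu}u(t,\mu)(\cdot),\Hc u(t,\mu)\big),\qquad (t,\mu)\in[0,T)\times\Pc_2(\R^d).
\end{equation}
Here $D_\mu$ is the Lions derivative, and the partial Hessian $\Hc u$ is the second derivative of $u$ along translations of $\mu$. In filtering and McKean--Vlasov control, $D_{x\mu}u$ comes from the individual noise and $\Hc u$ from the common noise. We also allow a finite-dimensional state variable $y$. We assume that $h$ depends on $(\mu,D_\mu u,D_{x\mu}u)$ through the law of $(x,D_\mu u(x),D_{x\mu}u(x))$ under $\mu$, as it does in these applications.

Bayraktar, Ekren and Zhang \cite[Theorem 3.2]{BEZ} proved comparison for \eqref{eq:intro} under a structure condition on $h$ written in Fourier variables. They require one semisolution to be Lipschitz for a metric $\rho_F$ built on the Sobolev space $H^{-(d+7)}$. One would like to have instead the finite-dimensional statement \cite[Theorem 8.2]{CIL}: comparison for all semicontinuous semisolutions under the structure condition of Crandall, Ishii and Lions. We show that this statement is false on the Wasserstein space, and we find the regularity that makes it true. Let $\zeta_s$, $1<s\le2$, be the Zolotarev metric, which is dual to functions with $(s-1)$-H\"older gradient. Theorems \ref{thm:comp}--\ref{thm:iff} give the following.
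\begin{itemize}
\item[(a)] Under the Crandall--Ishii--Lions condition, comparison holds if one semisolution is $\zeta_s$-Lipschitz for some $s>1$. Any modulus of continuity can replace the H\"older modulus. At the endpoint $s=1$, two distinct $W_1$-Lipschitz solutions can have the same terminal value.
\item[(b)] If one semisolution is $\zeta_2$-Lipschitz, and Lipschitz in $y$ and in the mean, a structure condition is needed only along translations. In the centered part of the measure, uniform continuity of $h$ on bounded sets is enough. This fails for every $s<2$. The regularity assumed in \cite{BEZ} implies the one assumed here.
\item[(c)] No regularity is needed in (a) if $h$ satisfies a further condition, which governs its behavior at atoms. For $h=\int F(D_\mu u,D_{x\mu}u)\,d\mu$, with $F$ Lipschitz and degenerate elliptic, comparison of semicontinuous semisolutions holds if and only if $\inf_XF(\cdot,X)$ is convex and $\sup_XF(\cdot,X)$ is concave.
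\end{itemize}
None of these results requires $h$ to be convex or nondegenerate.

There are two difficulties. First, when $h$ is nonlinear in $D_{x\mu}u(x)$ inside the integral, the matrix inequality of Ishii's lemma is needed at almost every pair of coupled points, and an averaged inequality is not enough. We double the variables with a function of $N$ pairs of particles that is close to the squared Wasserstein distance between the two empirical measures. The matrix inequality follows once the mixed second derivatives between matched particles are small. By permutation symmetry, this fails only on a set of relative volume $e^{-cN\log N}$, while the contact set in Jensen's lemma has relative volume at least $e^{-CN}$. Together with Perron's construction, this produces a piecewise smooth penalization with the required Hessians (Proposition \ref{prop:pen}).

Second, the resulting jets are randomized: particles at the same position may carry different gradients, which no smooth test function can reproduce. We remove the randomization away from atoms by an extreme point argument. On atoms the gradient has to be averaged, but there $D_{x\mu}$ can be made as negative as we wish (Theorem \ref{thm:test}). This averaging is the only obstruction to comparison. It accounts for both the threshold $s=1$ in (a) and the condition in (c).

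We now discuss earlier work. Fourier metrics were used for doubling the variables by Soner and Yan \cite{SY}. Bayraktar, Ekren, He and Zhang \cite{BEHZ} extended \cite{BEZ} to semicontinuous semisolutions under a Fourier-type condition on $h$. They verify that condition for a uniformly elliptic filtering problem and for a prediction problem. In \cite{BEHZ2} they treat state- and law-dependent common noise in dimension one, which is outside the class \eqref{eq:intro} and is not considered here. Nonconvex semilinear equations on the torus with nondegenerate individual noise are studied in \cite{DS,DJS}, and \cite{DJS} names degenerate and fully nonlinear equations as being beyond its methods. Bellman equations are treated by particle approximation of the value function in \cite{CGKPR,CTQ,BCEQTZ}. In finite dimensions, regularity of a solution is traded for regularity of the equation in \cite{IL}.

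Several ingredients are borrowed. From \cite{BEZ} we take the splitting of a measure into its mean and centered part (see also \cite{GMS}), and the way $\Hc$ is obtained from the finite-dimensional lemma. First-order jets given by couplings go back to \cite{AGS}. Bertucci \cite{Ber} builds them into the definition of a solution, whereas we keep smooth test functions. Sup-convolution, Jensen's lemma and Perron's construction are classical \cite{CIL}. The removal of randomization is the purification of \cite{DWW}, in the extreme point form of \cite{Lin}.

Section \ref{s:metrics} introduces the metrics and test functions. Section \ref{s:main} states the results, and Section \ref{s:app} applies them to control problems and games. Section \ref{s:aux} contains variational principles and the particle penalization. Ishii's lemma is proved in Section \ref{s:ishii}, the comparison theorem in Section \ref{s:comp}, and the remaining statements in Section \ref{s:ex}.

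\medskip
\noindent{\bf Notation.} For $\mu\in\Pc_2(\R^d)$ we write $m(\mu)$ for the mean, $\Sc_0\mu:=(I-m(\mu))_\sharp\mu$ and $|\mu|_2^2:=\int|x|^2d\mu$. We set $\Theta:=[0,T]\times\R^d\times\Pc_2(\R^d)$ and $\langle\theta\rangle^2:=1+|y|^2+|\mu|_2^2$ for $\theta=(t,y,\mu)$. Semicontinuity refers to $W_2$. The space $\Sym_n$ of symmetric matrices carries the Frobenius norm. In any dimension, $\II_\alpha$ is the compact convex set of pairs of symmetric matrices $(X_1,X_2)$ with
\[
-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\]
Such pairs satisfy $X_1+X_2\le0$. A modulus is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$. We denote by $\Cq$ the smooth functions whose derivatives of each order $\ge2$ are bounded. Their second-order Taylor remainders are bounded by a multiple of $\varrho(x):=|x|^2\wedge|x|^3$.

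Random variables are defined on $[0,1]^{\R}$ with the product Lebesgue measure. Countably many of them involve only countably many coordinates, so one can always construct another with any prescribed conditional law given these. We write $\|\cdot\|$ for the $L^2$ norm and $\Lc(\xi)$ for the law of $\xi$, so that $W_2(\mu,\nu)=\min\{\|\xi-\eta\|:\Lc(\xi)=\mu,\ \Lc(\eta)=\nu\}$. We abbreviate $U(\Lc(\xi))$ to $U(\xi)$.

\section{Metrics and test functions}\label{s:metrics}

\subsection{Zolotarev metrics}
For a concave modulus $\varpi\not\equiv0$ and measures with $m(\mu)=m(\nu)$, set
\[
\zeta_\varpi(\mu,\nu):=\sup\Big\{\int\varphi\,d(\mu-\nu):\ \varphi\in C^1,\ |\nabla\varphi(x)-\nabla\varphi(x')|\le\varpi(|x-x'|)\text{ for all }x,x'\Big\}.
\]
The choice $\varpi(r)=r^{s-1}$, $1<s\le2$, gives the metric $\zeta_s$ of \cite{Zol}. The excluded choice $\varpi\equiv1$ gives a metric equivalent to $W_1$.

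We call $u:\Theta\to\R$ \emph{$\zeta_\varpi$-Lipschitz} if for each $R$ there is $L$ such that
\[
|u(t,y,\mu)-u(t,y,\nu)|\le L\zeta_\varpi(\mu,\nu)\quad\text{whenever } m(\mu)=m(\nu)\text{ and }|y|,|\mu|_2,|\nu|_2\le R.
\]
This imposes nothing on the dependence on $t$, $y$ or $m(\mu)$.

\begin{rmk}
For measures with equal means, the squared metric $\rho_F^2$ of \cite{BEZ} is the squared distance between the covariance matrices plus $\int|\hat\mu(k)-\hat\nu(k)|^2(1+|k|^2)^{-\lambda}dk$, where $\lambda=d+7$. The gradient of $e^{ik\cdot x}$ is $(s-1)$-H\"older with constant $2|k|^s$. Hence $\rho_F\le C\zeta_2$ as soon as $\lambda>d/2+2$. If $1<s\le2$ and $\lambda>d/2+s$, then $\rho_F\le C\zeta_\varpi$ with $\varpi(r)=r+r^{s-1}$.
\end{rmk}

We use these metrics only through the following estimate.

\begin{lemma}\label{lem:zol}
If $\xi,\eta,Q\in L^2$ and $\E[Q|\eta]=0$, then
\[
\zeta_\varpi(\Lc(\xi+Q),\Lc(\xi))\le2\|Q\|\,\varpi(\|\xi-\eta\|+\|Q\|).
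\]
\end{lemma}
\begin{proof}
For admissible $\varphi$,
\[
\E[\varphi(\xi+Q)-\varphi(\xi)]=\int_0^1\E\big[(\nabla\varphi(\xi+rQ)-\nabla\varphi(\eta))\cdot Q\big]dr\le\|Q\|\,\big\|\varpi(|\xi-\eta|+|Q|)\big\|.
\]
Concavity gives $\varpi(r)\le(1+r/r')\varpi(r')$, and so $\|\varpi(Y)\|\le2\varpi(\|Y\|)$ for $Y\ge0$.
\end{proof}

\subsection{Derivatives}
If $\frac{\delta\phi}{\delta\mu}$ is the linear derivative of $\phi$, then $D_\mu\phi:=\nabla_x\frac{\delta\phi}{\delta\mu}$ and $D_{x\mu}\phi:=\nabla^2_x\frac{\delta\phi}{\delta\mu}$. We denote by $\mathbf D^2\phi\in\Sym_{2d}$ the Hessian in $(y,z)$ of $\phi(t,y,(I+z)_\sharp\mu)$ at $z=0$. Its blocks are $D^2_{yy}\phi$, the partial cross derivative of \cite{BEZ}, and $\Hc\phi$.

A function on $\Pc_2(\R^d)$ is \emph{elementary} if it is a smooth function of finitely many integrals $\iint\kappa_j\,d\mu\,d\mu$ with $\kappa_j\in\Cq(\R^{2d})$. A \emph{test function} on $\Theta$ is a smooth function of $t$, $y$, $m(\mu)$ and finitely many elementary functions of $\Sc_0\mu$. For elementary $\Phi$, direct differentiation (see \cite[Lemma 5.1]{BEZ}) gives
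\begin{equation}\label{eq:center}
D_\mu(\Phi\circ\Sc_0)(\mu)(x)=D_\mu\Phi(\Sc_0\mu)(x-m(\mu))-\int D_\mu\Phi(\Sc_0\mu)\,d\Sc_0\mu .
\end{equation}

\section{Viscosity solutions and main results}\label{s:main}

We write the equation as
\begin{equation}\label{eq:pde}
-\pa_tu-H\big(t,y,u,D_yu,\mathbf D^2u;\,\xi,D_\mu u(\xi),D_{x\mu}u(\xi)\big)=0,\qquad \Lc(\xi)=\mu .
\end{equation}
The Hamiltonian $H(t,y,r,p,M;\xi,P,X)$ is defined for $\xi,P\in L^2(\R^d)$ and $X\in L^2(\Sym_d)$, and it depends on these three random variables only through their joint law.

\begin{definition}
An upper semicontinuous $u:\Theta\to\R$ is a viscosity subsolution if, whenever $\phi$ is a test function and $u-\phi$ has a local maximum equal to $0$ at a point with $t\in[0,T)$, the left side of \eqref{eq:pde} evaluated on $\phi$ is nonpositive there. Lower semicontinuous supersolutions are defined symmetrically.
\end{definition}

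\begin{rmk}
The definition in \cite{BEZ} uses the larger class of partially $C^2$-regular test functions. Our comparison theorem therefore applies to semisolutions in their sense. We check the counterexamples against the larger class, so that all results hold for both definitions.
\end{rmk}

\subsection{Randomized jets and Ishii's lemma}
In this subsection $U,U_1,U_2$ are upper semicontinuous functions $\R^n\times\Pc_2(\R^d)\to[-\infty,\infty)$ with finite supremum.

\begin{definition}
Let $a,p\in\R^n$, $M\in\Sym_n$, $\xi,P\in L^2(\R^d)$ and $X\in L^\infty(\Sym_d)$, with $U(a,\xi)>-\infty$. We call $(a,p,M;\xi,P,X)$ a \emph{randomized superjet} of $U$ if there are $C>0$ and a countably generated $\sigma$-field $\Gc\supset\sigma(\xi,P,X)$ such that, for all $b\in\R^n$ and $\Delta\in L^2(\R^d)$,
\begin{equation}\label{eq:jet}
\begin{split}
U(a+b,\xi+\Delta)\le{}&U(a,\xi)+p\cdot b+\tfrac12Mb\cdot b+C\varrho(b)\\
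&+\E\big[P\cdot\Delta+\tfrac12X\Delta\cdot\Delta+C\varrho(\Delta)\big]+C\big\|\E[\Delta|\Gc]\big\|^2 .
\end{split}
\end{equation}
\end{definition}

Since $\varrho(x)\ge\frac12|x|^2-\frac18$ and $U$ is bounded above, it suffices to check \eqref{eq:jet} for $|b|^2+\|\Delta\|^2\le1$ and then enlarge $C$.

\begin{thm}\label{thm:ishii}
Let $\alpha,\e>0$. There are randomized superjets $(a_i,p_i,M_i;\xi_i,P_i,X_i)$ of $U_i$, $i=1,2$, such that
\begin{equation}\label{eq:double}
U_1(a_1,\xi_1)+U_2(a_2,\xi_2)-\frac\alpha2\big(|a_1-a_2|^2+\|\xi_1-\xi_2\|^2\big)
\end{equation}
is within $\e$ of its supremum, and
\begin{align}
|p_1-\alpha(a_1-a_2)|+|p_1+p_2|+\dist((M_1,M_2),\II_\alpha)&\le\e,\label{eq:ish1}\\
\|P_1-\alpha(\xi_1-\xi_2)\|+\|P_1+P_2\|+\big\|\dist((X_1,X_2),\II_\alpha)\big\|&\le\e.\label{eq:ish2}
\end{align}
\end{thm}

The next theorem says how much of a randomized jet is seen by smooth functions.

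\begin{thm}\label{thm:test}
Let $(a,p,M;\xi,P,X)$ be a randomized superjet of $U$ and let $\e>0$. There is $R$ such that, for every $K>0$, one can find $\psi\in C^\infty(\R^n)$, an elementary $\Phi$, a point $a'$, random variables $(\xi',P',X')$ and an event $B\in\sigma(\xi')$ with the following properties.
\begin{itemize}
\item[(i)] $U-\psi-\Phi$ has a global maximum at $(a',\mu')$, where $\mu':=\Lc(\xi')$.
\item[(ii)] $(a',U(a',\xi'),D\psi(a'),D^2\psi(a'))$ is within $\e$ of $(a,U(a,\xi),p,M)$, and $(\xi',P',X')$ is within $\e$ of $(\xi,P,X)$ in $L^2$.
\item[(iii)] Almost surely, $|X'|\le R$, $|P'-\E[P'|\xi']|\le R\one_B$, and
\[
D_\mu\Phi(\mu')(\xi')=\E[P'|\xi'],\qquad D_{x\mu}\Phi(\mu')(\xi')\le X'-K\one_BI .
\]
\end{itemize}
\end{thm}

\subsection{The comparison theorem}

\begin{assumption}\label{ass}
(i) $H$ is uniformly continuous on bounded sets, and nondecreasing in $M$ and in $X$.

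(ii) There is $L_H$ such that, with $\theta=(t,y,\Lc(\xi))$,
\begin{align*}
&|H(t,y,r,p,M;\xi,P,X)-H(t,y,r',p',M';\xi,P',X')|\\
&\quad\le L_H\Big(|r-r'|+\langle\theta\rangle\big(|p-p'|+\|P-P'\|\big)+\langle\theta\rangle^2\big(|M-M'|+\|X-X'\|\big)\Big).
\end{align*}
\end{assumption}

We consider three further conditions. The first two are required for all large $\alpha$, all $t$ and all $(M_1,M_2)\in\II_\alpha$, with the notation
\[
H_1:=H(t,y_1,r,\alpha(y_1-y_2),M_1;\cdot),\qquad H_2:=H(t,y_2,r,\alpha(y_1-y_2),-M_2;\cdot).
\]
\begin{itemize}
\item[(S)] For each $R$ there is a modulus $\omega_R$ such that
\[
H_1\big(\xi_1,\alpha(\xi_1-\xi_2),X_1\big)-H_2\big(\xi_2,\alpha(\xi_1-\xi_2),-X_2\big)\le\omega_R(\alpha D^2+D)
\]
whenever $|r|,|y_i|,\|\xi_i\|\le R$ and $(X_1,X_2)\in\II_\alpha$ a.s. Here $D^2:=|y_1-y_2|^2+\|\xi_1-\xi_2\|^2$.
\item[(S$_0$)] For each $R$ there is a modulus $\omega_R$ such that
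\[
H_1(\xi+z,P,X)-H_2(\xi,P,X)\le\omega_R(1/\alpha)
\]
whenever $z=\E[P]/\alpha$ and $|r|,|y_i|,\alpha|y_1-y_2|,\|\xi\|,\|P\|,\|X\|_\infty\le R$.
\item[(A)] For all $R,\e>0$ there is $K$ such that, with $\bar P:=\E[P|\xi]$,
\[
H(\cdot\,;\xi,\bar P,X-K\one_BI)-\e\le H(\cdot\,;\xi,P,X)\le H(\cdot\,;\xi,\bar P,X+K\one_BI)+\e
\]
whenever $|y|,|r|,|p|,|M|,\|\xi\|,\|P\|,\|X\|_\infty\le R$, $B\in\sigma(\xi)$ and $|P-\bar P|\le R\one_B$.
\end{itemize}
Condition (S) is the analogue of \cite[(3.14)]{CIL}. Condition (S$_0$) compares only translates of one measure, and it follows from Assumption \ref{ass}(i) if $H$ does not depend on $M$. Condition (A) is the condition at atoms.

We call $(u,v)$ an \emph{admissible pair} if $u$ is a subsolution, $v$ is a supersolution, $u$ and $-v$ are bounded above by a polynomial in $\langle\theta\rangle$, and for each $R$
\begin{equation}\label{eq:terminal}
\lim_{\delta\downarrow0}\ \sup\big\{u(\theta_1)-v(\theta_2):\ \langle\theta_i\rangle\le R,\ t_i\ge T-\delta,\ |y_1-y_2|+W_2(\mu_1,\mu_2)\le\delta\big\}\le0 .
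\end{equation}

\begin{thm}\label{thm:comp}
Let Assumption \ref{ass} hold and let $(u,v)$ be an admissible pair. Then $u\le v$ on $\Theta$ in each of the following cases.
\begin{itemize}
\item[(a)] {\rm(S)} holds, and one of $u,v$ is $\zeta_\varpi$-Lipschitz for some concave modulus $\varpi$.
\item[(b)] {\rm(S$_0$)} holds, and one of $u,v$ is $\zeta_2$-Lipschitz and also, on bounded sets, Lipschitz in $y$ and under translations of $\mu$.
\item[(c)] {\rm(S)} and {\rm(A)} hold.
\end{itemize}
In case {\rm(c)}, Assumption \ref{ass}(ii) can be reduced to Lipschitz continuity in $r$, provided that $u$ and $-v$ are bounded above and that Assumption \ref{ass}(i), {\rm(S)} and \eqref{eq:terminal} hold with no bound imposed on $y$ or on the second moments.
\end{thm}

\begin{rmk}\label{rmk:terminal}
(i) Condition \eqref{eq:terminal} follows from $u(T,\cdot)\le v(T,\cdot)$ if, on bounded sets, $u$ and $v$ are uniformly continuous in $t$ and one of them is uniformly continuous in $(y,\mu)$. This is the setting of \cite{BEZ}. By compactness it also follows if $u$ and $-v$ are upper semicontinuous for weak convergence, as in \cite{BEHZ}.

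(ii) The structure conditions in \cite{BEZ,BEHZ} are tied to the Fourier penalization, and we do not claim that they formally imply ours. Section \ref{s:app} verifies ours for a class that contains the Hamiltonian treated in \cite[Section 4]{BEZ}.
\end{rmk}

\subsection{Optimality}
The examples do not involve $y$ or $M$.

\begin{thm}\label{thm:sharp}
Let $d=1$ and $k(q):=\max\{-|q|,3|q|-2\}$.
\begin{itemize}
\item[(i)] The Hamiltonians $\E[k(P)]$ and $\min\{0,\E[k(P)]\}$ satisfy Assumption \ref{ass}, {\rm(S)} and {\rm(S$_0$)}. Each has an admissible pair $(u,v)$, with both functions Lipschitz in $t$ and for $W_1$, such that $u(T,\cdot)=v(T,\cdot)$ and $u(t,\delta_0)>v(t,\delta_0)$ for all $t<T$. For the second Hamiltonian, both $u$ and $v$ are solutions.
\item[(ii)] For $1<s<2$, the Hamiltonian $\E[\min\{1,|\xi|^{2-s}X^+\}]$ satisfies Assumption \ref{ass} and {\rm(S$_0$)}. It has an admissible pair $(u,v)$, with both functions $W_2$-Lipschitz on bounded sets and $u$ also $\zeta_s$-Lipschitz, such that $u(t,\delta_0)>v(t,\delta_0)$ for all $t<T$.
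\end{itemize}
\end{thm}

\begin{thm}\label{thm:iff}
Let $H=\E[F(P,X)]$, where $F:\R^d\times\Sym_d\to\R$ is Lipschitz and nondecreasing in $X$. Set $F_-(q):=\inf_XF(q,X)$ and $F_+(q):=\sup_XF(q,X)$. The following are equivalent.
\begin{itemize}
\item[(1)] For every $T>0$, every admissible pair satisfies $u\le v$.
\item[(2)] $F_-$ is convex or identically $-\infty$, and $F_+$ is concave or identically $+\infty$.
\item[(3)] $H$ satisfies {\rm(A)}.
\end{itemize}
\end{thm}

In particular, semicontinuous comparison holds for every such $F$ that depends only on $X$. If $F$ depends only on $q$, it holds exactly when $F$ is affine.

\section{Application to partial observation and to zero-sum games}\label{s:app}

Consider the Isaacs equation
\begin{equation}\label{eq:isaacs}
-\pa_tu=\inf_i\sup_j\Big\{\int\inf_a\sup_{a'}\Big[f+b\cdot D_\mu u(x)+\frac12\Tr\big(\sigma\sigma^\top D_{x\mu}u(x)\big)\Big]\mu(dx)+\frac12\Tr\big(\tilde\sigma\tilde\sigma^\top\Hc u\big)\Big\},
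\end{equation}
where $f,b,\sigma$ are functions of $(t,x,\mu,i,j,a,a')$ and $\tilde\sigma$ is a function of $(t,\mu,i,j)$. The controls $i,j$ are common to the whole population, while $a,a'$ may depend on the state of a particle. If only $i$ is present, \eqref{eq:isaacs} is the equation of control under partial observation in \cite[Section 4]{BEZ}. There the coefficients $b$ and $\sigma$ have $d+7$ bounded derivatives.

\begin{thm}\label{thm:app}
Let $f,b,\sigma,\tilde\sigma$ be bounded and uniformly continuous in $(t,x,\mu)$. Then Assumption \ref{ass} holds for \eqref{eq:isaacs}. Moreover:
\begin{itemize}
\item[(i)] {\rm(S$_0$)} holds if $|\tilde\sigma(t,(I+z)_\sharp\mu)-\tilde\sigma(t,\mu)|^2\le|z|\,\omega(|z|)$ for some modulus $\omega$;
\item[(ii)] {\rm(S)} holds if $b,\sigma,\tilde\sigma$ are Lipschitz in $(x,\mu)$;
\item[(iii)] {\rm(A)} holds if $|b-b_0|\le\omega(|\sigma|)$ for some modulus $\omega$ and some Borel function $b_0$ that does not depend on $(a,a')$.
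\end{itemize}
All bounds and moduli are understood to be uniform in the controls.
\end{thm}

Thus a solution with the regularity assumed in \cite{BEZ} obeys comparison even if $b$ and $\sigma$ are degenerate and merely uniformly continuous. The hypothesis in (iii) says that the individual controls do not act on the drift where the individual noise vanishes. It cannot be dropped from the semicontinuous comparison result, even for constant coefficients and finite control sets. Indeed, the function in Theorem \ref{thm:sharp} is $k(q)=\min_{a=\pm1}\max\{aq,3q-2,-3q-2\}$.

\section{Auxiliary results}\label{s:aux}

\subsection{Variational principles}
We use the Borwein--Preiss principle \cite{BP} in the following form, which is a consequence of \cite[Chapter 1, Theorem 4.2]{CLSW}.

\begin{lemma}\label{lem:BP}
Let $G$ be an upper semicontinuous function on a Hilbert space, with values in $[-\infty,\infty)$ and finite supremum, and let $\e>0$. There are points $\bar x,x^0$ with $\|\bar x-x^0\|\le1$ and $G(\bar x)\ge\sup G-\e$, such that $G-\e\|\cdot-x^0\|^2$ is maximal at $\bar x$.
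\end{lemma}

We also need a perturbation that is linear in the measure. The argument is in the spirit of \cite{DGZ}; see \cite{BL} for a different principle of this kind. An element of $\Pc_2^L:=\Pc_2(\{1,\dots,L\}\times\R^d)$ is written $\pi=(\pi_1,\dots,\pi_L)$, and $\mu^\pi:=\sum_l\pi_l$.

\begin{lemma}\label{lem:tail}
Let $G$ be upper semicontinuous on a closed subset of $\R^n\times\Pc_2^L$, with values in $[-\infty,\infty)$, finite supremum and bounded superlevel sets. For $\delta\in(0,1)$ there is a nonnegative $\chi\in\Cq(\R^d)$, vanishing near $0$ and with $|\nabla^2\chi|\le\delta$, such that $G-\int\chi\,d\mu^\pi$ attains a maximum, and this maximum is at least $\sup G-\delta$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi_1\ge0$ that vanishes for $|x|\le1$ and equals $|x|^2$ for $|x|\ge2$. Put $\chi_R:=R^2\chi_1(\cdot/R)$ and $\e_k:=\delta2^{-k}/\sup|\nabla^2\chi_1|$. Starting from $G_0:=G$, we define $G_k:=G_{k-1}-\e_k\int\chi_{R_k}d\mu^\pi$ and $s_k:=\sup G_k$ as follows. Choose $z_k$ with $G_{k-1}(z_k)>s_{k-1}-\e_k^2$, and then $R_k\ge k$ so large that $G_k(z_k)>s_{k-1}-\e_k^2$. For $k\ge j$,
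\[
G_j(z_k)\ge G_k(z_k)\ge s_{j-1}-2\e_j^2\ge G_{j-1}(z_k)-2\e_j^2 .
\]
Thus $\int\chi_{R_j}d\mu^\pi\le2\e_j$ at $z_k$. The second moments are therefore uniformly integrable, and $(z_k)$ has a limit point $z$. Upper semicontinuity gives $G_j(z)\ge\lim_ks_k\ge s_0-\delta$ for every $j$. Take $\chi:=\sum_k\e_k\chi_{R_k}$.
\end{proof}

\begin{lemma}\label{lem:cond}
If $(\xi_k,Z_k)\to(\xi,Z)$ in $L^2$ and $F\subset\R^d$ is closed, then
\[
\limsup_k\big\|\one_F(\xi_k)(Z_k-\E[Z_k|\xi_k])\big\|\le\big\|\one_F(\xi)(Z-\E[Z|\xi])\big\| .
\]
\end{lemma}
\begin{proof}
For bounded continuous $g$, the norm on the left is at most $\|\one_F(\xi_k)(Z_k-g(\xi_k))\|$. As $\one_F$ is upper semicontinuous, the upper limit is at most $\|\one_F(\xi)(Z-g(\xi))\|$. Now let $g(\xi)$ approach $\E[Z|\xi]$ in $L^2$.
\end{proof}

\subsection{A penalization with many particles}
Write $z=(x_i,y_i)_{i\le N}\in\R^{2dN}$. On this space, norms, balls, gradients and Hessians refer to the scalar product $\langle z,z'\rangle:=\frac1N\sum_i(x_i\cdot x_i'+y_i\cdot y_i')$. The $d\times d$ blocks of a Hessian $A$ are denoted by $A_{x_ix_j}$, $A_{x_iy_j}$ and so on. For a permutation $\sigma$ let
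\[
c_\sigma(z):=\frac1{2N}\sum_i|x_i-y_{\sigma(i)}|^2,\qquad W:=\min_\sigma c_\sigma .
\]
We say that $q\in\Cq(\R^{2dN})$ is \emph{$\e$-good at $z$} if, for some $\sigma$ and with $A:=\nabla^2q(z)$,
\begin{equation}\label{eq:good}
\begin{gathered}
c_\sigma(z)<W(z)+\e,\qquad|\nabla q(z)-\nabla c_\sigma(z)|<\e,\\
\frac1N\sum_i\dist\big((A_{x_ix_i},A_{y_{\sigma(i)}y_{\sigma(i)}}),\II_1\big)^2<\e^2 .
\end{gathered}
\end{equation}
This condition is open in $z$. For a finite family $Q\subset\Cq$ put $V_Q:=\min_{q\in Q}q$, and call $q\in Q$ \emph{active} at $z$ if $q(z)=V_Q(z)$.

\begin{proposition}\label{prop:pen}
Let $\e\in(0,1)$ and $R\ge1$. There are $N$ and a finite family $Q\subset\Cq(\R^{2dN})$ with $W\le V_Q\le W+\e$ and the following property. If $q$ is active at $z$, then either $q$ is $\e$-good at $z$, or $|z|>R$ and $q-c_\sigma$ is constant for some $\sigma$ with $c_\sigma(z)=W(z)$.
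\end{proposition}

\begin{proof}
\emph{Step 1: Perron's construction.} Let $\delta:=\e/C_d$, where $C_d$ is a large dimensional constant, and put $\gamma:=\delta/R^2$ and $\rho:=\delta/(8R)$. Let $\mathcal F$ be the class of finite families $Q$ such that $V_Q\ge W$, $Q$ contains all the functions $c_\sigma+3\delta$, and every other member of $Q$ is $\e$-good wherever it is active. This class is nonempty, and it is stable under finite unions and under permutations of the $y_i$. Hence $\Uc:=\inf_{Q\in\mathcal F}V_Q$ is upper semicontinuous and permutation invariant, and $W\le\Uc\le W+3\delta$. We claim that, for large $N$,
\begin{equation}\label{eq:claim}
\Uc(z)\le W(z)+\delta+\gamma|z|^2\quad\text{for all }z.
\end{equation}
Given this, compactness yields $Q\in\mathcal F$ with $V_Q<W+3\delta$ on $\{|z|\le R\}$, and this family has the required properties.

Suppose that \eqref{eq:claim} fails, and write $c:=c_{\rm id}$. By symmetry, $\Uc(z_0)-c(z_0)-\gamma|z_0|^2>\delta$ for some $z_0$, and then $|z_0|\le2R$.

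\emph{Step 2: The contact set is large.} The function
\[
\hat\Uc(w):=\max_z\big\{\Uc(z)-\gamma|z|^2-\tfrac32|z-w|^2\big\}
\]
is finite because $c(z)\le|z|^2$. It is permutation invariant, and $\hat\Uc+\frac32|\cdot|^2$ is convex. The matrix $J:=\nabla^2c$ has eigenvalues $0$ and $2$. With $S:=(I+J)^{-1}$ we have
\[
\tfrac32|z-w|^2+3c(w)\ge c(z)+\tfrac32|w-Sz|^2,\quad\text{with equality at }w=Sz .
\]
For $|e|\le\rho$ the function
\[
(z,w)\mapsto\Uc(z)-\gamma|z|^2-\tfrac32|z-w|^2-3c(w)-\langle e,w\rangle
\]
therefore attains its maximum. Its value at $(z_0,Sz_0)$ exceeds $3\delta/4$. Using $|w|\le|z|+|w-Sz|$ and Young's inequality, we see that any maximizer satisfies
\[
\tfrac\gamma2|z|^2+|w-Sz|^2+\tfrac\delta2\le\Uc(z)-c(z)\le3\delta-(c(z)-W(z)).
\]
In particular,
\begin{equation}\label{eq:loc}
|z|\le3R,\qquad|w|\le5R,\qquad c(z)\le W(z)+3\delta,\qquad\Uc(z)\ge W(z)+\delta/2 .
\end{equation}
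Let $\mathcal C$ be the compact set of points $w$ that maximize $g-\langle e,\cdot\rangle$ for some $|e|\le\rho$, where $g:=\hat\Uc-3c$. Since $g+\frac92|\cdot|^2$ is convex, $g$ is differentiable at such a point, with gradient $e$. For two such pairs $(w,e)$, $(w',e')$ and any $h$,
\[
g(w')+\langle e',h\rangle-\tfrac92|h|^2\le g(w'+h)\le g(w)+\langle e,w'+h-w\rangle .
\]
Take $h=(e'-e)/9$ and add the inequality with the roles exchanged. This gives $|e-e'|\le9|w-w'|$. So $\nabla g$ is a $9$-Lipschitz map of $\mathcal C$ onto the ball $B_\rho$, and the Lebesgue measures satisfy
\begin{equation}\label{eq:big}
|\mathcal C|\ge\Big(\frac{\rho}{45R}\Big)^{2dN}|B_{5R}| .
\end{equation}
By Alexandrov's theorem, $\hat\Uc$ has a second-order expansion almost everywhere. Its Hessian $A(w)$ satisfies $-3I\le A(w)\le3J$ almost everywhere on $\mathcal C$.

\emph{Step 3: Large mixed derivatives are rare.} Let $\mathcal D$ be the set of $w\in B_{5R}$ at which $A(w)$ exists and has operator norm at most $6$. It is permutation invariant and contains almost all of $\mathcal C$. On $\mathcal D$ we have $\sum_j|A_{x_iy_j}|^2\le36d$. So for each $i$, at most $k_0:=36d/\delta^2$ indices $j$ have $|A_{x_iy_j}|>\delta$.

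Let $m:=\lceil\delta^2N\rceil$, and let $\mathcal B\subset\mathcal D$ be the set where $|A_{x_iy_i}|>\delta$ for at least $m$ indices $i$. Write $\sigma w:=(x_i,y_{\sigma(i)})_i$. The symmetry of $\hat\Uc$ gives $A_{x_iy_i}(\sigma w)=A_{x_iy_{\sigma(i)}}(w)$. For fixed $w\in\mathcal D$, the proportion of permutations with $\sigma w\in\mathcal B$ is therefore at most
\[
\binom Nm k_0^m\frac{(N-m)!}{N!}=\frac{k_0^m}{m!}.
\]
Integrating over $w$ gives $|\mathcal B|\le|B_{5R}|\,k_0^m/m!$. Since $(m!)^{1/N}\to\infty$, this is smaller than the right side of \eqref{eq:big} once $N$ is large in terms of $d,\delta,R$. Thus there is $w\in(\mathcal C\cap\mathcal D)\setminus\mathcal B$, and $A:=A(w)$ satisfies
\[
\frac1N\sum_ib_i^2\le(1+36d)\delta^2,\qquad b_i:=|A_{x_iy_i}| .
\]
The $(x_i,y_i)$ block of the inequality $-3I\le A\le3J$ gives
\[
-3I\le\begin{pmatrix}A_{x_ix_i}&0\\0&A_{y_iy_i}\end{pmatrix}\le3\begin{pmatrix}I&-I\\-I&I\end{pmatrix}+b_iI .
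\]
The convex combination of $(A_{x_ix_i},A_{y_iy_i})$ and $(-3I,-3I)$ with weight $b_i/(3+b_i)$ on the latter lies in $\II_1$. Hence $\dist((A_{x_ix_i},A_{y_iy_i}),\II_1)$ is at most a dimensional constant times $b_i$.

\emph{Step 4: Lowering $\Uc$.} Let $z$ and $e$ correspond to this $w$. Stationarity in $w$ gives $3(z-w)=3Jw+e$, and so $\nabla\hat\Uc(w)=Jz+Se$. Moreover,
\[
\Uc(z+h)-\gamma|z+h|^2\le\hat\Uc(w+h)+\tfrac32|z-w|^2,
\]
with equality at $h=0$. Since $2\gamma<3\delta$, the function
\[
q(z+h):=\Uc(z)+\langle Jz+Se+2\gamma z,h\rangle+\tfrac12\langle(A+3\delta I)h,h\rangle+q_0(h)
\]
lies strictly above $\Uc$ for $h\ne0$, and $q-W\to\infty$ at infinity. Here $q_0\ge0$ is smooth, vanishes near $0$, and is a large multiple of $|h|^2$ outside a small ball. By \eqref{eq:loc} and Step 3, if $C_d$ is large, there is an open ball $O\ni z$ on which $q$ is $\e$-good and $q>W+\delta/4$.

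On the compact set $\{q\le W+3\delta+1\}\setminus O$ we have $q>\Uc$. Hence there are $Q\in\mathcal F$ and $\kappa\in(0,\delta/4)$ with $V_Q<q-\kappa$ outside $O$. Then $Q\cup\{q-\kappa\}\in\mathcal F$, although $q(z)-\kappa<\Uc(z)$. This contradiction proves \eqref{eq:claim}.
\end{proof}

\section{Proof of the Ishii-type theorems}\label{s:ishii}

Given $C,\gamma>0$, we denote by $\varrho_\gamma$ a nonnegative function in $\Cq$ that vanishes near $0$ and satisfies $C\varrho\le\gamma|\cdot|^2+\varrho_\gamma$.

\subsection{Existence of randomized jets}
We maximize over random configurations of particles, using the penalization of Proposition \ref{prop:pen}. Moving the particles independently then separates the two measures, and the finite-dimensional lemma handles the variables $a_i$.

\begin{proof}[Proof of Theorem \ref{thm:ishii}]
After dividing by $\alpha$, we may take $\alpha=1$. We may also assume that $U_i\le C-\delta(|a|^2+|\mu|_2^2)$ for some $\delta>0$. Indeed, subtracting $\delta(|a|^2+|\mu|_2^2)$ changes the supremum $S$ of \eqref{eq:double} by $o(1)$ as $\delta\to0$. This term stays bounded at near-maximizers, so adding it back changes the jets by $O(\sqrt\delta)$. It suffices to obtain errors $O(\e)$, with constants independent of $\e\in(0,1)$.

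\emph{Step 1: Maximizing over configurations.} Take $N$ and $V:=V_Q$ from Proposition \ref{prop:pen} with $R=1/\e$. For $Z=(x_i,y_i)_i\in L^2(\R^{2dN})$ put $\mu_1^Z:=\frac1N\sum_i\Lc(x_i)$, $\mu_2^Z:=\frac1N\sum_i\Lc(y_i)$ and
\[
G(a,Z):=U_1(a_1,\mu^Z_1)+U_2(a_2,\mu^Z_2)-\tfrac12|a_1-a_2|^2-\E[V(Z)] .
\]
An optimal matching of the particles induces a coupling of $\mu_1^Z$ and $\mu^Z_2$. Hence $\E[W(Z)]\ge\frac12W_2^2(\mu_1^Z,\mu_2^Z)$ and $\sup G\le S$. Taking all $N$ pairs equal shows that $\sup G\ge S-\e$. By Lemma \ref{lem:BP}, the function
\begin{equation}\label{eq:BPmax}
G(a,Z)-\e\big(|a-a^0|^2+\|Z-Z^0\|^2\big)
\end{equation}
is maximal at a point $(\bar a,\bar Z)$ within distance $1$ of $(a^0,Z^0)$, and $G(\bar a,\bar Z)\ge S-2\e$. By coercivity, $\|\bar Z\|$ is bounded independently of $\e$ and $N$. So $\PP(|\bar Z|>R)=O(\e^2)$.

Choose, as Borel functions of $\bar Z$, an active $q\in Q$ and a permutation $\sigma$ as in Proposition \ref{prop:pen}. Put $\tilde q:=q+\e|\cdot-Z^0|^2$. Let $\iota$ be uniform on $\{1,\dots,N\}$ and independent of $(\bar Z,Z^0)$, and let $\Gc$ be generated by $(\bar Z,Z^0,\iota)$. Let $\xi_1$ and $P_1$ be the $x_\iota$-components of $\bar Z$ and $\nabla\tilde q(\bar Z)$, and let $X_1$ be the corresponding diagonal block of $\nabla^2\tilde q(\bar Z)$. Define $(\xi_2,P_2,X_2)$ in the same way from $y_{\sigma(\iota)}$. Then $\Lc(\xi_i)=\mu_i^{\bar Z}$ and
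\[
\tfrac12\|\xi_1-\xi_2\|^2=\E[c_\sigma(\bar Z)]\le\E[V(\bar Z)]+\e .
\]
Thus \eqref{eq:double} is at least $S-3\e$ at $(\bar a,\xi_1,\xi_2)$. By \eqref{eq:good}, the left side of \eqref{eq:ish2} is $O(\e)$. Here we use that, if $q$ is not good at $\bar Z$, then $|\bar Z|>R$, $\nabla q=\nabla c_\sigma$, and the diagonal blocks of $\nabla^2q$ equal $I$.

\emph{Step 2: Separating the measures.} Let $\Delta_1,\Delta_2\in L^2$. Construct $D\in L^2(\R^{2dN})$ with $2N$ components that are conditionally independent given $(\bar Z,Z^0)$. The components $D_{x_i}$ and $D_{y_{\sigma(i)}}$ are given the conditional laws of $\Delta_1$ and $\Delta_2$, respectively, given $(\bar Z,Z^0)$ and $\iota=i$. Then $\mu_i^{\bar Z+D}=\Lc(\xi_i+\Delta_i)$.

We have $V(\bar Z+D)\le q(\bar Z+D)$, with equality for $D=0$. Expand $\tilde q$ to second order at $\bar Z$. By conditional independence, the off-diagonal blocks of the Hessian act only on the conditional means of the components of $D$. So for a constant $C$, which may depend on $N$ and $Q$,
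\[
\E[\tilde q(\bar Z+D)-\tilde q(\bar Z)]\le\sum_{i=1,2}\Big(\E\big[P_i\cdot\Delta_i+\tfrac12X_i\Delta_i\cdot\Delta_i+C\varrho(\Delta_i)\big]+C\|\E[\Delta_i|\Gc]\|^2\Big).
\]
Define
\begin{align*}
F_i(a,\Delta):={}&U_i(a,\xi_i+\Delta)-\e|a-a^0_i|^2-C\|\E[\Delta|\Gc]\|^2\\
&-\E\big[P_i\cdot\Delta+\tfrac12X_i\Delta\cdot\Delta+2\e|\Delta|^2+\varrho_\e(\Delta)\big].
\end{align*}
The maximality in \eqref{eq:BPmax} yields
\begin{equation}\label{eq:sep}
\sum_iF_i(a_i,\Delta_i)-\tfrac12|a_1-a_2|^2\le\sum_iF_i(\bar a_i,0)-\tfrac12|\bar a_1-\bar a_2|^2-\e\sum_i\|\Delta_i\|^2 .
\end{equation}

\emph{Step 3: The finite-dimensional lemma.} Let $f_i$ be the upper semicontinuous envelope of $\sup_\Delta F_i(\cdot,\Delta)$. By \eqref{eq:sep}, $f_i$ is bounded above by a quadratic function, $f_i(\bar a_i)=F_i(\bar a_i,0)$, and $f_1(a_1)+f_2(a_2)-\frac12|a_1-a_2|^2$ is maximal at $\bar a$. We apply \cite[Theorem 3.2]{CIL} near $\bar a$, after truncating $f_i$ from below if it takes the value $-\infty$. It gives $(M_1,M_2)\in\II_1$ such that $(\bar a_1-\bar a_2,M_1)$ and $(\bar a_2-\bar a_1,M_2)$ belong to the closed superjets of $f_1$ at $\bar a_1$ and of $f_2$ at $\bar a_2$, respectively.

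We continue with $i=1$, the other case being identical. There are $b_k\to\bar a_1$, $c_k>0$ and $\psi_k\in\Cq$ such that $f_1-\psi_k\le-c_k|\cdot-b_k|^2$, with equality at $b_k$, and
\[
(\psi_k,D\psi_k,D^2\psi_k)(b_k)\to(f_1(\bar a_1),\bar a_1-\bar a_2,M_1).
\]
Thus $\sup(F_1-\psi_k)=0$. Apply Lemma \ref{lem:BP} to $F_1-\psi_k$ with a parameter $\e_k$, and call the perturbed maximizer $(a_k',\Delta_k)$. Then $c_k|a'_k-b_k|^2\le\e_k$. If $\e_k\to0$ fast enough, the last display also holds at $a_k'$, and $a_k'\to\bar a_1$ and $F_1(a_k',\Delta_k)\to F_1(\bar a_1,0)$. Now \eqref{eq:sep} gives $\|\Delta_k\|\to0$, and hence $U_1(a'_k,\xi_1+\Delta_k)\to U_1(\bar a_1,\xi_1)$.

Expanding the smooth terms at $(a'_k,\Delta_k)$ gives a randomized superjet of $U_1$ based at $(a_k',\xi_1+\Delta_k)$. For its $\sigma$-field we enlarge $\Gc$, which only increases the last term of \eqref{eq:jet}. Up to $O(\e_k)$, its entries are
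\begin{align*}
p&=D\psi_k(a_k')+2\e(a'_k-a^0_1),& P&=P_1+(X_1+4\e I)\Delta_k+\nabla\varrho_\e(\Delta_k)+2C\E[\Delta_k|\Gc],\\
M&=D^2\psi_k(a_k')+2\e I,& X&=X_1+4\e I+\nabla^2\varrho_\e(\Delta_k).
\end{align*}
For large $k$, $(p,M,P,X)$ is within $O(\e)$ of $(\bar a_1-\bar a_2,M_1,P_1,X_1)$. This completes the proof.
\end{proof}

\subsection{From randomized jets to test functions}
We replace $\Gc$ by finitely many labels and maximize over labeled measures. At an extreme maximizer, the position determines the label except at finitely many atoms. A small reward for spreading the mass makes the Hessian very negative at these atoms. Finally, an entropy term makes the distribution of the label a smooth function of the position.

\begin{proof}[Proof of Theorem \ref{thm:test}]
Assume $a=0$ and $U(0,\xi)=0$, and let $C,\Gc$ be as in \eqref{eq:jet}. Fix $\gamma>0$ with $8\gamma\sqrt{n+d}<\e$. Put
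\[
\psi_0(b):=p\cdot b+\tfrac12Mb\cdot b+2\gamma|b|^2+\varrho_\gamma(b),\qquad q(x):=P\cdot x+\tfrac12Xx\cdot x+2\gamma|x|^2+\varrho_\gamma(x).
\]
The construction involves three more parameters $j,s,\eta$, which are chosen in this order. The symbol $o(1)$ refers to $j\to\infty$ and is uniform in $s$.

\emph{Step 1: Finitely many labels.} For each $j$ take a $\Gc$-measurable label $\ell$ with values in a finite set $\{1,\dots,L\}$, such that $\lambda_l:=\PP(\ell=l)>0$ and $\E[(\xi,P,X)|\ell]\to(\xi,P,X)$ in $L^2$ as $j\to\infty$. Set $x_l:=\E[\xi|\ell=l]$ and $q_l(x):=\E[q(x-\xi)|\ell=l]$. We have $|\nabla^2q_l|\le\Lambda$, with $\Lambda>0$ independent of $j$.

Choose $r_j\ge j$ so large that $|x_l|\le r_j$ for all $l$, and that $|q_l(x)|\le\Lambda|x|^2$ and $|\nabla q_l(x)|\le2\Lambda|x|$ for $|x|\ge r_j$. Let $\vartheta:=\vartheta_0(\cdot/r_j)$, where $\vartheta_0$ is a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Define
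\[
\tau(x):=\vartheta(x)x,\qquad\varphi_l:=\vartheta q_l+(1-\vartheta)(\Lambda+2C)|x|^2 .
\]
Then $\varphi_l\ge q_l+2C|x-\tau(x)|^2$, and $\varphi_l-\varphi_1$ has compact support. Uniformly in $j$, the functions $\nabla^2\varphi_l$, $\nabla\tau$ and $r_j\nabla^2\tau$ are bounded, and
\begin{equation}\label{eq:cut}
|\varphi_l-q_l|+|x|\,|\nabla\varphi_l-\nabla q_l|\le C'|x|^2\one_{\{|x|\ge r_j\}} .
\end{equation}
For $\pi\in\Pc_2^L$ let
\[
\Psi(\pi):=\sum_l\int\varphi_l\,d\pi_l+\sum_l\frac{2C}{\lambda_l}\Big|\int\tau\,d\pi_l-\lambda_lx_l\Big|^2 .
\]
Call $\pi$ \emph{balanced} if $\pi_l(\R^d)=\lambda_l$ for all $l$. Such a $\pi$ is the law of a pair $(\ell,\xi^\pi)$, where $\xi^\pi$ is conditionally independent of $\Gc$ given $\ell$. For $\Delta:=\xi^\pi-\xi$ we have
\[
\E[q(\Delta)]=\E[q_\ell(\xi^\pi)],\qquad\|\E[\Delta|\Gc]\|^2=\|\E[\xi^\pi|\ell]-x_\ell\|^2+\|\xi-x_\ell\|^2 .
\]
It follows that
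\begin{equation}\label{eq:Psi}
\E[q(\Delta)]+C\|\E[\Delta|\Gc]\|^2\le\Psi(\pi)+C\|\xi-x_\ell\|^2 .
\end{equation}
By \eqref{eq:jet}, all $b$ and all balanced $\pi$ satisfy
\begin{equation}\label{eq:bal}
U(b,\mu^\pi)-\psi_0(b)-\Psi(\pi)\le o(1)-\gamma\big(|b|^2+\|\xi^\pi-\xi\|^2\big).
\end{equation}
For $b=0$ and $\pi=\Lc(\ell,\xi)$ the left side is $o(1)$, by \eqref{eq:cut} and because $\|\Delta\|^2=2\|\xi-x_\ell\|^2$ in this case.

\emph{Step 2: Purification and atoms.} Choose $\delta\in(0,1/j)$ with $\sqrt\delta\,\|\E[P|\ell]\|_\infty\le1/j$. For $s\in(0,1]$, Lemma \ref{lem:tail} provides $\chi$ with $|\nabla^2\chi|\le\delta$ such that
\[
G(b,\pi):=U(b,\mu^\pi)-\psi_0(b)-\Psi(\pi)+\delta\iint\sqrt{s^2+|x-x'|^2}\,d\mu^\pi d\mu^\pi-\int\chi\,d\mu^\pi
\]
attains a maximum $G^*\ge-o(1)$ over $b\in\R^n$ and balanced $\pi$. Let $(b^*,\pi^*)$ be a maximizer, and write $\mu^*:=\mu^{\pi^*}$ and $\xi^*:=\xi^{\pi^*}$. The double integral is at most $1+2\|\xi^\pi\|$. Hence \eqref{eq:bal}, \eqref{eq:Psi} and the upper semicontinuity of $U$ show that, for any maximizer,
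\begin{equation}\label{eq:star}
|b^*|+\|\xi^*-\xi\|+|U(b^*,\xi^*)|=o(1).
\end{equation}

Consider the densities $\rho_l\ge0$ with $\sum_l\rho_l=1$ for which $(\rho_l\mu^*)_l$ gives the same values as $\pi^*$ to $\pi_l(\R^d)$, $\int\tau\,d\pi_l$ and $\sum_l\int\varphi_l\,d\pi_l$. These are $n_0:=L(d+1)+1$ linear constraints. They define a nonempty, convex, weak-$*$ compact subset of $L^\infty(\mu^*)^L$, all of whose elements give maximizers. We may therefore assume that $\pi^*$ comes from an extreme point.

The set $\Sigma:=\{\max_l\rho_l<1\}$ cannot contain $n_0+1$ disjoint sets of positive measure. Otherwise, after shrinking these sets, two of the densities would be bounded away from zero on each of them. Some nonzero combination of the $n_0+1$ transfers between these densities would preserve the constraints. A small multiple of it would be admissible with both signs, contradicting extremality. Thus $\mu^*|_\Sigma$ consists of at most $n_0$ atoms. Let $A$ be the set of those with mass at least $\delta/n_0$, so that
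\begin{equation}\label{eq:small}
\mu^*(\Sigma\setminus A)\le\delta .
\end{equation}

The linear derivative of $U-G$ with respect to $\pi_l$ at $\pi^*$ is $f_l-g$, where
\[
f_l:=\varphi_l+w_l\cdot\tau+\chi,\quad w_l:=4C\big(\E[\tau(\xi^*)|\ell=l]-x_l\big),\quad g(x):=2\delta\int\sqrt{s^2+|x-x'|^2}\,\mu^*(dx').
\]
We have $|w_l|\le12Cr_j$ and $\|w_\ell\|=o(1)$. Hence $|\nabla^2f_l|\le\Lambda'$ and $|\nabla f_l-\nabla f_{l'}|\le R_j$, with $\Lambda'$ and $R_j$ independent of $s$. Conditional independence gives
\[
(\nabla q_\ell,\nabla^2q_\ell)(\xi^*)=\E\big[(\nabla q,\nabla^2q)(\xi^*-\xi)\,\big|\,\ell,\xi^*\big].
\]
As $\nabla q$ and $\nabla^2q$ are uniformly Lipschitz, \eqref{eq:cut} and \eqref{eq:star} imply
\begin{equation}\label{eq:Z}
\big\|(\nabla f_\ell,\nabla^2f_\ell)(\xi^*)-Z\big\|=o(1),\qquad Z:=\E[(P,X+4\gamma I)|\ell].
\end{equation}
The function $g$ is convex, $|\nabla g|\le2\delta$, and $\nabla^2g(x)\ge2\delta s^{-1}\mu^*(\{x\})I$. Given $K$, choose $s$ so small that $2\delta^2/(n_0s)>K':=K+\Lambda'+1+\|X\|_\infty$. Then
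\begin{equation}\label{eq:O}
\nabla^2g\ge K'I\quad\text{on an open set }O\supset A .
\end{equation}

\emph{Step 3: Entropic smoothing.} We now drop the constraint that $\pi$ be balanced. Let $e(\pi):=\sum_l|\pi_l(\R^d)-\lambda_l|$. Relabeling a total mass $e(\pi)/2$ makes $\pi$ balanced without changing $\mu^\pi$. As $\tau$ and $\varphi_l-\varphi_1$ are bounded, $G(b,\pi)\le G^*+C_je(\pi)$ for all $(b,\pi)$. For $\eta\in(0,1)$ set
\begin{align*}
N_\eta(b,\pi)&:=|b-b^*|^4+\big(|\mu^\pi|_2^2-|\mu^*|_2^2\big)^2+\sum_l\iint\Big(e^{-|x-x'|^2}+\frac1\eta\Big)d(\pi_l-\pi^*_l)^{\otimes2},\\
\mathcal E(\pi)&:=\sum_l\int\log\frac{d\pi_l}{d\mu^\pi}\,d\pi_l\ \in[-\log L,0].
\end{align*}
Up to a constant, $\mathcal E(\pi)$ is the relative entropy of $\pi$ with respect to the product of the uniform law and $\mu^\pi$. It is therefore lower semicontinuous. By Lemma \ref{lem:tail} with parameter $\eta$,
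\[
G_\eta:=G-N_\eta-\eta\mathcal E-\int\chi_\eta\,d\mu^\pi
\]
has a maximum at some $(a',\pi')$, with value at least $G^*-\eta$. At this point
\[
\frac{e(\pi')^2}{L\eta}\le N_\eta\le C_je(\pi')+\eta(1+\log L).
\]
So $N_\eta(a',\pi')\to0$ and $G(a',\pi')\to G^*$ as $\eta\to0$. The Gaussian kernel separates measures, and the second moments converge. Hence $\pi'\to\pi^*$ in $W_2$, $a'\to b^*$ and $U(a',\mu')\to U(b^*,\mu^*)$, where $\mu':=\mu^{\pi'}$.

Write $G_\eta=U-\psi(b)-\Psi_\eta(\pi)-\eta\mathcal E(\pi)$, with $\psi:=\psi_0+|\cdot-b^*|^4$. Let $h_l$ be the linear derivative of $\Psi_\eta$ with respect to $\pi_l$ at $\pi'$. The differences $h_l-h_{l'}$ are bounded together with all their derivatives. As $\eta\to0$, $\nabla h_l(0)\to\nabla(f_l-g)(0)$, and
\begin{equation}\label{eq:h}
\nabla^2h_l\to\nabla^2(f_l-g),\qquad\nabla(h_l-h_{l'})\to\nabla(f_l-f_{l'})\qquad\text{uniformly}.
\end{equation}
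Since $\mathcal E$ is convex, $\pi'$ minimizes $\sum_l\int h_l\,d\pi_l+\eta\mathcal E(\pi)$ among the $\pi$ with $\mu^\pi=\mu'$. Pointwise minimization gives
\[
\pi'_l=\rho'_l\mu',\qquad\rho'_l:=e^{-h_l/\eta}\Big/\sum_{l'}e^{-h_{l'}/\eta}.
\]
The functions $\rho_l'$ are bounded away from zero and have bounded derivatives. We freeze them and define
\[
\Phi(\mu):=\Psi_\eta\big((\rho'_l\mu)_l\big)+\eta\int\sum_l\rho'_l\log\rho'_l\,d\mu .
\]
This function is elementary, and (i) holds. Its linear derivative at $\mu'$ is
\[
\sum_l\rho_l'(h_l+\eta\log\rho_l')=-\eta\log\sum_le^{-h_l/\eta}.
\]
Differentiating twice, we obtain
\begin{equation}\label{eq:soft}
D_\mu\Phi(\mu')=\sum_l\rho'_l\nabla h_l,\qquad D_{x\mu}\Phi(\mu')\le\sum_l\rho'_l\nabla^2h_l .
\end{equation}

\emph{Step 4: Conclusion.} Realize $\pi'$ as the law of a pair $(\ell',\xi')$ that converges to $(\ell,\xi^*)$ in $L^2$ as $\eta\to0$. Put $B:=\{\xi'\in O\}$, $\tilde P:=\nabla h_{\ell'}(\xi')$ and $\tilde X:=\nabla^2(h_{\ell'}+g)(\xi')$. Define
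\[
(P',X'):=(\tilde P,X)\ \text{ on }B,\qquad(P',X'):=\E[(\tilde P,\tilde X)|\xi']\ \text{ on }B^c .
\]
By \eqref{eq:soft}, $D_\mu\Phi(\mu')(\xi')=\E[\tilde P|\xi']$ and $D_{x\mu}\Phi(\mu')(\xi')\le\E[\tilde X|\xi']-\nabla^2g(\xi')$. For small $\eta$, \eqref{eq:O}, \eqref{eq:h} and the convexity of $g$ give (iii) with $R:=R_j+\Lambda'+1+\|X\|_\infty$.

By \eqref{eq:Z} and \eqref{eq:h}, $\limsup_{\eta\to0}\|(\tilde P,\tilde X)-Z\|=o(1)$. On $\{\xi^*\notin\Sigma\}$ the label $\ell$, and hence $Z$, is a function of $\xi^*$. Lemma \ref{lem:cond} and \eqref{eq:small} therefore give
\[
\limsup_{\eta\to0}\big\|\one_{B^c}(Z-\E[Z|\xi'])\big\|\le2\|Z\|_\infty\sqrt\delta=o(1).
\]
So $\limsup_{\eta\to0}\|(P',X')-(P,X)\|\le4\gamma\sqrt d+o(1)$. Also $D\psi_0(0)=p$ and $D^2\psi_0(0)=M+4\gamma I$. Together with \eqref{eq:star}, this proves (ii) for large $j$ and small $\eta$. The choice of $j$, and thus of $R$, does not depend on $s$ or $K$.
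\end{proof}

\section{Proof of the comparison theorem}\label{s:comp}

We first show that a subsolution satisfies the equation on randomized jets, up to an error caused by averaging the gradient. We then show that regularity of one semisolution controls this error for both.

For an upper semicontinuous $u:\Theta\to\R$ that is bounded above, define
\begin{equation}\label{eq:U}
U((t,y,z),\nu):=u(t,y,(I+z)_\sharp\nu)\quad\text{if }t\in[0,T]\text{ and }m(\nu)=0,
\end{equation}
and $U:=-\infty$ otherwise. In the next two lemmas we fix a randomized superjet
\[
\big((t,y,z),(\tau,p,p'),M;\xi,P,X\big)
\]
of $U$. We set $\theta:=(t,y,\Lc(z+\xi))$, and $M^\circ$ denotes the $(y,z)$ block of $M$.

\begin{lemma}\label{lem:ineq}
If $u$ is a subsolution and $t<T$, then under Assumption \ref{ass}
\[
-\tau-H\big(t,y,u(\theta),p,M^\circ;z+\xi,p'+P-\E[P],X\big)\le L_H\langle\theta\rangle\,\|P-\E[P|\xi]\| .
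\]
Under Assumption \ref{ass}(i) and {\rm(A)}, the left side is nonpositive.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:test} with small $\e$, and write $a'=(t',y',z')$. Up to a constant, the test function $\psi(t,y,m(\mu))+\Phi(\Sc_0\mu)$ touches $u$ from above at $\theta':=(t',y',\Lc(z'+\xi'))$, and $t'<T$. Put $P'':=D_z\psi(a')+P'-\E[P']$. By \eqref{eq:center} and the monotonicity of $H$,
\[
-\pa_t\psi-H\big(t',y',u(\theta'),D_y\psi,D^2_{(y,z)}\psi;\,z'+\xi',\E[P''|\xi'],X'-K\one_BI\big)\le0 .
\]
Under (A), we choose $K$ so that the last two arguments can be replaced by $(P'',X')$ at cost $\e$. This is possible because $R$ in Theorem \ref{thm:test} does not depend on $K$. Under Assumption \ref{ass}(ii), the same replacement costs at most $L_H\langle\theta'\rangle\|P'-\E[P'|\xi']\|$. Let $\e\to0$, and use the continuity of $H$ and Lemma \ref{lem:cond} with $F=\R^d$.
\end{proof}

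\begin{lemma}\label{lem:reg}
Suppose that for some modulus $\varpi_1$
\begin{equation}\label{eq:R}
|u(t',y',\xi'+Q)-u(t',y',\xi')|\le\|Q\|\,\varpi_1(\|\xi'-\eta\|+\|Q\|)
\end{equation}
whenever $\E[Q|\eta]=0$ and $|y'|,\|\xi'\|,\|Q\|\le\langle\theta\rangle+2$.
\begin{itemize}
\item[(i)] For every $\eta\in L^2(\R^d)$ we have $\|P-\E[P|\eta]\|\le\varpi_1(\|\xi-\eta\|)$.
\item[(ii)] Suppose that $\varpi_1(r)=Lr$. Then $X\ge-2LI$. For $\gamma>0$ let $\Lambda:=2L+L^2/\gamma$, and let $X\wedge\Lambda$ be obtained by truncating the eigenvalues of $X$ at $\Lambda$. Replacing $X$ by $X\wedge\Lambda+\gamma I$ gives another randomized superjet.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $Q:=P-\E[P|\eta]$ and take $b=0$, $\Delta=-rQ$ in \eqref{eq:jet}. By \eqref{eq:R}, applied with $z+\xi$ and $z+\eta$,
\[
-r\|Q\|\varpi_1(\|\xi-\eta\|+r\|Q\|)\le-r\|Q\|^2+O(r^2).
\]
Divide by $r$ and let $r\downarrow0$.

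(ii) Take $\Delta=r\varepsilon\one_Ae$, where $A\in\Gc$, $e$ is a unit vector and $\varepsilon$ is a symmetric sign independent of $\Gc$. Then $-Lr^2\PP(A)\le\frac12r^2\E[\one_AXe\cdot e]+Cr^3$, and so $X\ge-2LI$.

Let $\Pi$ be the spectral projection of $X$ onto the eigenvalues larger than $\Lambda$. For $|b|^2+\|\Delta\|^2\le1$, put $\bar\Delta:=\E[\Delta|\Gc]$ and split $\Delta=\Delta_1+\Delta_2$, where
\[
\Delta_1:=(I-\Pi)\Delta+\Pi\bar\Delta,\qquad\Delta_2:=\Pi(\Delta-\bar\Delta).
\]
Then $\E[\Delta_2|\Gc]=0$, $\|\Delta_1\|\le\|\Delta\|$ and $\|\Delta_2\|\le\|\Pi\Delta\|$. With $a=(t,y,z)$, \eqref{eq:R} and Young's inequality give
\[
U(a+b,\xi+\Delta)\le U(a+b,\xi+\Delta_1)+\tfrac\gamma2\|\Delta\|^2+\tfrac\Lambda2\|\Pi\Delta\|^2 .
\]
Apply \eqref{eq:jet} to $\Delta_1$. We have $\E[P\cdot\Delta_1]=\E[P\cdot\Delta]$, $\E[\Delta_1|\Gc]=\bar\Delta$, and
\[
X\Delta_1\cdot\Delta_1\le X(I-\Pi)\Delta\cdot\Delta+\|X\|_\infty|\bar\Delta|^2,\qquad\varrho(\Delta_1)\le8\big(\varrho(\Delta)+|\bar\Delta|^2\big).
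\]
Since $X(I-\Pi)+\Lambda\Pi=X\wedge\Lambda$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\emph{Step 1: Reductions.} The function $-v$ is a subsolution for the Hamiltonian $-H(t,y,-r,-p,-M;\xi,-P,-X)$, which satisfies the same hypotheses as $H$. In cases (a) and (b) we may therefore assume that $u$ is the regular function. Multiplying $u$ and $v$ by $e^{(L_H+1)t}$ preserves the hypotheses, with new constants, and allows us to assume that
\begin{equation}\label{eq:mono}
r\mapsto H+r\quad\text{is nonincreasing.}
\end{equation}
Let $\chi:=e^{-\lambda t}\langle\theta\rangle^{2k}$, where $k$ is a large integer. This is a test function, and
\[
\langle\theta\rangle\big(|D_y\chi|+\|D_\mu\chi(\xi)\|\big)+\langle\theta\rangle^2\big(|\mathbf D^2\chi|+\|D_{x\mu}\chi(\xi)\|\big)\le C_k\chi .
\]
By Assumption \ref{ass}(ii), if $\lambda$ is large, then $(u-\delta\chi,v+\delta\chi)$ is an admissible pair for every $\delta>0$. It suffices to compare these functions, which we rename $u,v$. Now $u,-v\le C-c\langle\theta\rangle^2$ for some $c>0$.

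In cases (a) and (b), the new $u$ satisfies \eqref{eq:R} on each bounded set, with a linear modulus in case (b). This follows from Lemma \ref{lem:zol} and from the inequality
\[
\big|\|\xi+Q\|^2-\|\xi\|^2\big|\le2\|Q\|(\|\xi-\eta\|+\|Q\|),\qquad\E[Q|\eta]=0 .
\]
In case (b), $u$ also remains Lipschitz in $y$ and under translations on bounded sets.

\emph{Step 2: Doubling the variables.} Suppose that $2r_0:=\sup(u-v)>0$. Let $U_1,U_2$ be associated with $u,-v$ by \eqref{eq:U}. For large $\alpha,\beta,\kappa$ put
\[
\mathcal D:=\alpha\big(|y_1-y_2|^2+|z_1-z_2|^2\big)+\beta\|\xi_1-\xi_2\|^2+\kappa|t_1-t_2|^2,
\]
and $S(\alpha,\beta,\kappa):=\sup(U_1+U_2-\mathcal D/2)\ge2r_0$. Apply Theorem \ref{thm:ishii} with parameter $\beta$ and $\e<r_0$, in the variables $a=(\sqrt{\kappa/\beta}\,t,\sqrt{\alpha/\beta}\,(y,z))$. We return to the original variables and write $o_\e(1)$ for errors that vanish as $\e\to0$ with $\alpha,\beta,\kappa$ fixed. Let $\theta_i:=(t_i,y_i,\Lc(z_i+\xi_i))$ be the base points of the two jets.

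Since $u(\theta_1)-v(\theta_2)\ge r_0$, the numbers $\langle\theta_i\rangle$, $|u(\theta_1)|$ and $|v(\theta_2)|$ are bounded by a constant $R_0$ that is independent of the parameters. Moreover,
\[
\mathcal D\le4\big(S(\alpha/2,\beta/2,\kappa/2)-S(\alpha,\beta,\kappa)+\e\big).
\]
As $S$ is bounded and monotone, $\mathcal D\to0$ when $\min\{\alpha,\beta,\kappa\}\to\infty$ and $\e\to0$. By \eqref{eq:terminal}, we may assume that $t_1,t_2<T$.

Put $r:=v(\theta_2)$, $p:=\alpha(y_1-y_2)$ and $P:=\alpha(z_1-z_2)+\beta(\xi_1-\xi_2)$. By \eqref{eq:ish1}, $\tau_1+\tau_2=o_\e(1)$, and $(M_1^\circ,M_2^\circ)$ is within $o_\e(1)$ of a pair $(\hat M_1,\hat M_2)\in\II_\alpha$. Add the inequalities of Lemma \ref{lem:ineq} for $u$ and $-v$, and use \eqref{eq:ish2}, $\E[\xi_i]=0$ and \eqref{eq:mono}. We obtain
\begin{equation}\label{eq:key}
\begin{split}
r_0\le{}&H(t_1,y_1,r,p,\hat M_1;z_1+\xi_1,P,X_1)\\
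&-H(t_2,y_2,r,p,-\hat M_2;z_2+\xi_2,P,-X_2)+\mathcal R+o_\e(1).
\end{split}
\end{equation}
In case (c), $\mathcal R=0$. In cases (a) and (b), apply Lemma \ref{lem:reg}(i) to the jet of $U_1$, first with $\eta=\xi_1$ and then with $\eta=\xi_2$. This gives
\[
P_1=\E[P_1|\xi_1],\qquad\|P_2-\E[P_2|\xi_2]\|\le\varpi_1(\|\xi_1-\xi_2\|)+\e .
\]
So we may take $\mathcal R=L_HR_0\varpi_1(\|\xi_1-\xi_2\|)$.

\emph{Step 3: Cases (a) and (c).} Take $\beta=\alpha$. Then $P=\alpha((z_1+\xi_1)-(z_2+\xi_2))$, and the quantity $D$ in (S) satisfies $\alpha D^2\le\mathcal D$. Replace $(X_1,X_2)$ in \eqref{eq:key} by its projection onto $\II_\alpha$, at cost $o_\e(1)$. For fixed $\alpha$, all arguments of $H$ are bounded independently of $\kappa$. Hence $t_2$ can be replaced by $t_1$ with an error that vanishes as $\kappa\to\infty$. By (S),
\[
r_0\le\omega_{R_0}\big(\mathcal D+\sqrt{\mathcal D/\alpha}\big)+\mathcal R+o(1).
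\]
Letting $\e\to0$, then $\kappa\to\infty$ and then $\alpha\to\infty$, we reach a contradiction.

For the last assertion of the theorem, omit the function $\chi$ in Step 1. The numbers $u(\theta_1)$ and $v(\theta_2)$ are still bounded. The rest of the proof of case (c) does not use Assumption \ref{ass}(ii), and under the stated uniformity it needs no bound on $\langle\theta_i\rangle$.

\emph{Step 4: Case (b).} Take $\kappa=\beta$ and fix $\gamma\in(0,1)$. The Lipschitz continuity of $u$ in $(y,z)$ bounds $p_1$ and $p_1'$. Lemma \ref{lem:reg}(i) with $\eta=0$ bounds $\|P_1-\E[P_1]\|$. Thus, for small $\e$, $|p|$ and $\|P\|$ are bounded independently of $\alpha$ and $\beta$.

By Lemma \ref{lem:reg}(ii), the matrix $Y:=X_1\wedge\Lambda$ satisfies $-2LI\le Y\le\Lambda I$, and \eqref{eq:key} holds with $Y+\gamma I$ in place of $X_1$. Also $Y\le X_1$, while $X_1\le-X_2$ up to an error that is $o_\e(1)$ in $L^2$. Assumption \ref{ass} now gives
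\begin{align*}
r_0\le{}&H(t_1,y_1,r,p,\hat M_1;z_1+\xi_1,P,Y)\\
&-H(t_2,y_2,r,p,-\hat M_2;z_2+\xi_2,P,Y)+C\gamma+\mathcal R+o_\e(1),
\end{align*}
where $C:=L_HR_0^2\sqrt d$. For fixed $\alpha$ and $\gamma$, all arguments are bounded independently of $\beta$. So $(t_2,\xi_2)$ can be replaced by $(t_1,\xi_1)$ with an error that vanishes as $\beta\to\infty$. Then (S$_0$) applies with $z=z_1-z_2$ and some $R=R(\gamma)$. Letting $\e\to0$ and then $\beta\to\infty$, we get
\[
r_0\le\omega_{R(\gamma)}(1/\alpha)+C\gamma .
\]
Letting $\alpha\to\infty$ and then $\gamma\to0$ gives a contradiction.
\end{proof}

\section{Proofs of optimality and of the application}\label{s:ex}

In the examples, $\phi$ may be any partially $C^2$-regular function in the sense of \cite{BEZ}. We use only that it has a continuous linear derivative of quadratic growth, and that $\pa_t\phi$, $D_\mu\phi$ and $D_{x\mu}\phi$ are jointly continuous. Two facts follow. First, if $\Delta$ is bounded and vanishes where $|\xi|$ is large, then
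\begin{equation}\label{eq:dir}
\frac{d}{dr}\Big|_{r=0+}\phi(t+r\tau,\xi+r\Delta)=\tau\pa_t\phi+\E[D_\mu\phi(\xi)\cdot\Delta].
\end{equation}
Second, suppose that $\int\varphi\,d\mu-\phi$ has a local maximum at $\mu$. Differentiating along $(1-r)\mu+r\delta_x$ shows that
\begin{equation}\label{eq:supp}
\varphi-\frac{\delta\phi}{\delta\mu}(\mu,\cdot)\quad\text{is maximal at $\mu$-almost every point.}
\end{equation}
In each example, \eqref{eq:terminal} follows from Remark \ref{rmk:terminal}(i).

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $H=H(P)$ be either Hamiltonian. The hypotheses hold because $k$ is Lipschitz and $H$ depends only on $P$. Put $\mathcal K:=\{P:|P|\le1,\ \E[P]=0\}$ and
\[
u(t,\xi):=\min_{P\in\mathcal K}\E[P\xi],\qquad v(t,\xi):=\min_{P\in\mathcal K}\big\{\E[P\xi]+(T-t)H(P)\big\}.
\]
The minima are attained because the possible laws of $(\xi,P)$ form a compact set. Both functions depend only on $\Lc(\xi)$. They are concave in $(t,\xi)$, Lipschitz in $t$, $1$-Lipschitz in $L^1$, and unchanged when a constant is added to $\xi$. If $z$ is a median of $\xi$, then $u=-\E|\xi-z|$. Taking $P=\pm\frac12$ with equal probabilities gives
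\[
v(t,\delta_0)\le-\tfrac12(T-t)<0=u(t,\delta_0)\qquad\text{for }t<T.
\]

Let $w\in\{u,v\}$, let $\phi$ touch $w$ from above at $(t,\xi)$, and put $P:=D_\mu\phi(\xi)$. Concavity and \eqref{eq:dir} give
\begin{equation}\label{eq:conc}
w(t+\tau,\xi+\Delta)\le w(t,\xi)+\tau\pa_t\phi+\E[P\Delta],\qquad0\le\tau\le T-t,
\end{equation}
for $\Delta$ as in \eqref{eq:dir}. The Lipschitz bound implies $|P|\le1$, so \eqref{eq:conc} extends to all $\Delta\in L^2$. Constant $\Delta$ show that $P\in\mathcal K$.

For $w=v$, take $\tau=T-t$ and $\Delta=-\xi$. Then
\[
0\le v(t,\xi)-\E[P\xi]+(T-t)\pa_t\phi\le(T-t)\big(H(P)+\pa_t\phi\big),
\]
so $v$ is a subsolution.

For $w=u$, we have $\pa_t\phi\ge0$. Taking $\tau=0$ and $\Delta=-\xi$ gives $\E[P(\xi-z)]\le-\E|\xi-z|$. Hence $|P|=1$ on $\{\xi\ne z\}$. Since $P$ is a function of $\xi$, it equals a constant $q$ on $\{\xi=z\}$, and $\E[P]=0$ gives $|q|\PP(\xi=z)\le\PP(\xi\ne z)$. As $k(\pm1)=1$ and $k(q)\ge-|q|$,
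\[
\E[k(P)]\ge\PP(\xi\ne z)-|q|\PP(\xi=z)\ge0 .
\]
Thus $u$ is a subsolution.

Now let $\phi$ touch $v$ from below at $(t,\xi)$, and let $P$ attain the minimum there. By \eqref{eq:dir},
\[
\tau\pa_t\phi+\E[D_\mu\phi(\xi)\Delta]\le\E[P\Delta]-\tau H(P)
\]
for all $\tau\ge0$ and all $\Delta$ as in \eqref{eq:dir}. So $D_\mu\phi(\xi)=P$ and $-\pa_t\phi\ge H(P)$, and $v$ is a supersolution. For the second Hamiltonian, $u$ is a supersolution as well, because $H\le0$ and $u$ does not depend on $t$.

(ii) We have $\||\xi|^{2-s}-|\xi'|^{2-s}\|\le\|\xi-\xi'\|^{2-s}$ and $\||\xi|^{2-s}\|\le\langle\theta\rangle$. This gives Assumption \ref{ass}, and hence (S$_0$). Let $c:=\min\{1,s(s-1)\}$, $\psi(x):=|x|\sqrt{1+x^2}$ and
\[
u(t,\mu):=\int|x|^sd\mu+c(T-t),\qquad v(t,\mu):=e^{3(T-t)}\int\psi\,d\mu .
\]
These functions have the stated regularity, $u(T,\cdot)\le v(T,\cdot)$, and $u(t,\delta_0)>0=v(t,\delta_0)$ for $t<T$.

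Let $\phi$ touch $u$ from above. No $C^2$ function touches $|x|^s$ from above at $0$. So \eqref{eq:supp} shows that $\xi\ne0$ and $D_{x\mu}\phi(\xi)\ge s(s-1)|\xi|^{s-2}$ almost surely. Hence $H\ge c\ge-\pa_t\phi$.

Let $\phi$ touch $v$ from below. Then $D_{x\mu}\phi(\xi)\le e^{3(T-t)}\psi''(\xi)$ on $\{\xi\ne0\}$, and the integrand of $H$ vanishes on $\{\xi=0\}$. For $x\neq0$,
\[
0\le|x|^{2-s}\psi''(x)=|x|^{2-s}\,\frac{3|x|+2|x|^3}{(1+x^2)^{3/2}}\le3\psi(x).
\]
Hence $H\le3v\le-\pa_t\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $L>0$ be a Lipschitz constant of $F$. Each of $F_\pm$ is either identically infinite or $L$-Lipschitz. Assumption \ref{ass} holds, and (S) holds because $X_1\le-X_2$ on $\II_\alpha$. So (3) implies (1) by Theorem \ref{thm:comp}(c).

\emph{(2) implies (3).} By symmetry it suffices to prove the first inequality in (A). Let $B':=B\cap\{|\bar P|\le R'\}$, which belongs to $\sigma(\xi)$. On $B\setminus B'$ we have $F(\bar P,X-KI)\le F(P,X)+LR$. The contribution of this event to the error is at most $LR^3/R'^2$, which is below $\e/2$ for large $R'$. By Dini's theorem, $F(\cdot,(R-K)I)\downarrow F_-$ locally uniformly as $K\to\infty$. If $F_-\equiv-\infty$, then $F(\bar P,X-KI)\le F(P,X)$ on $B'$ for large $K$. If $F_-$ is convex, then for large $K$ Jensen's inequality gives
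\[
\E[\one_{B'}F(\bar P,X-KI)]\le\E[\one_{B'}F_-(\bar P)]+\e/2\le\E[\one_{B'}F(P,X)]+\e/2 .
\]

\emph{(1) implies (2).} By symmetry, suppose that $F_-$ is finite and not convex. There are $q_0,q\in\R^d$ and $K,\gamma>0$ such that
\[
c_1:=\tfrac12F(q_0+q,-KI)+\tfrac12F(q_0-q,-KI),\qquad c_0:=F_-(q_0)
\]
satisfy $c_1+\gamma<c_0$. Take $T\le\gamma/(2L^2K)$ and $K_t:=K(1+t/T)$. Define
\[
v(t,\xi):=\min_\varepsilon\E[(q_0+\varepsilon q)\cdot\xi]-\frac{K_t}2\|\xi-\E[\xi]\|^2+(c_1+\gamma)(T-t),
\]
where the minimum is over all symmetric signs $\varepsilon$, coupled with $\xi$ in any way.

Let $\phi$ touch $v$ from below at $(t,\mu)$, and let $\pi$ be an optimal law of $(\xi,\varepsilon)$. Differentiate along $(1-r)\pi+r\pi'$, where $\pi'$ is any law with the same second marginal. As in \eqref{eq:supp}, $\xi$ almost surely minimizes
\[
x\mapsto(q_0+\varepsilon q)\cdot x-\frac{K_t}2|x-m(\mu)|^2-\frac{\delta\phi}{\delta\mu}(x).
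\]
Thus $D_\mu\phi(\xi)=q_0+\varepsilon q-K_t(\xi-\E[\xi])$ and $D_{x\mu}\phi(\xi)\le-KI$. With $\varsigma:=\|\xi-\E[\xi]\|$,
\[
H\le c_1+2LK\varsigma\le c_1+\gamma+\frac K{2T}\varsigma^2\le-\pa_t\phi .
\]
So $v$ is a supersolution.

For large $A$ and $\lambda$, the function $u_0:=-Ae^{\lambda(T-t)}(1+|\mu|_2^2)$ lies below $v$, and it is a subsolution by \eqref{eq:supp}. Set $u(t,\delta_x):=q_0\cdot x+c_0(T-t)$, and let $u:=u_0$ outside the closed set of Dirac masses. Then $u$ is upper semicontinuous. If $\phi$ touches $u$ from above at $(t,\delta_x)$, varying $t$ and $x$ gives $-\pa_t\phi\le c_0$ and $D_\mu\phi(x)=q_0$. Hence $H\ge F_-(q_0)\ge-\pa_t\phi$. So $u$ is a subsolution. Finally, $u(T,\cdot)\le v(T,\cdot)$, while $u(t,\delta_x)>v(t,\delta_x)$ for $t<T$. Thus (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
A difference of two inf-sup expressions is at most the supremum of the differences. If $g$ is bounded and uniformly continuous, then $\xi\mapsto g(\xi)$ is uniformly continuous on $L^2$. These two facts give Assumption \ref{ass}. They also show that the integral term in \eqref{eq:isaacs} is uniformly continuous on bounded sets, uniformly in $(i,j)$. For $(X_1,X_2)\in\II_\alpha$ and matrices $\Sigma_1,\Sigma_2$,
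\begin{equation}\label{eq:trace}
\Tr(\Sigma_1\Sigma_1^\top X_1)+\Tr(\Sigma_2\Sigma_2^\top X_2)\le3\alpha|\Sigma_1-\Sigma_2|^2 .
\end{equation}

(i) In (S$_0$) we have $|z|\le R/\alpha$. The integral terms differ by a modulus of $1/\alpha$. By \eqref{eq:trace}, the common noise terms contribute at most $\frac32R\,\omega(R/\alpha)$.

(ii) The drift terms contribute at most $C\alpha D^2$, and so do both noise terms, by \eqref{eq:trace}. The running costs differ by a modulus of $D$.

(iii) Since $\sigma$ is bounded, there is $C$ with $R\,\omega(|\sigma|)\le\e+C|\sigma|^2$. For $K\ge2C$,
\[
b\cdot(\bar P-P)-\tfrac K2|\sigma|^2\one_B\le b_0\cdot(\bar P-P)+\e .
\]
The right side does not depend on $(a,a')$, and its expectation is $\e$. This gives the first inequality in (A). The second follows in the same way.
\end{proof}

\end{document}
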